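\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

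\title{$\OO_2\otimes\OO_2$ embeds within $1/n$ of $L_{2,\C}$, and no closer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how close to algebraic Kirchberg's Embedding Theorem can be made. For $0<\alpha<1$, a finitely generated $C^*$-algebra embeds in $\OO_2$ with its generators within $O(n^{-\alpha})$ of the elements of degree $n$ in the Leavitt algebra $L_{2,\C}$ if and only if it is exact at a corresponding rate. For $\OO_2\otimes\OO_2$ the best possible order is exactly $1/n$. Our construction is explicit and gives a short proof of Kirchberg's theorem. We also prove absorption and classification theorems for the H\"older completions of Leavitt path algebras.
\end{abstract}

\maketitle

\section{Introduction}

Every separable exact $C^*$-algebra embeds in the Cuntz algebra $\OO_2$, and $\OO_2$ absorbs every simple, separable, unital, nuclear $C^*$-algebra \cite{KP}. Simple Cuntz--Krieger algebras are classified by $K$-theory, so $\OO_2$ is also isomorphic to its Cuntz splice $\OO_{2-}$ \cite{RordamCK}. The maps in these theorems are obtained as limits. A central problem about Leavitt path algebras has been to decide how much of the theory survives when limits are not allowed.

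Several of the known answers are negative. Ara and Corti\~nas proved that $L_2\otimes L_2$ is not isomorphic to $L_2$ over a field \cite{AC}. Brownlowe and S\o rensen embedded the Leavitt path algebras of all countable graphs in $L_2$ \cite{BS1}. They then showed that there is no unital $*$-embedding of $L_{2,\Z}\otimes L_{2,\Z}$ in $L_{2,\Z}$, and raised the problem of finding the algebraic counterpart of exactness \cite{BS2}. Bilich, Hazrat and Nam excluded the Weyl algebra in characteristic zero, and listed the embedding of $L_2\otimes L_2$ over a field as an open question \cite{BHN}. Related rigidity results for $L^p$-operator algebras are in \cite{GG}.

These results show that limits are needed, but they do not say how fast the limits can converge. For $x\in\OO_2$, let $d_n(x)$ be the distance from $x$ to the elements of degree at most $n$ in $L_{2,\C}$. An embedding is algebraic when $d_n$ eventually vanishes on the images of the generators. Kirchberg's theorem says only that $d_n$ tends to zero.

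We show that the optimal decay is measured by exactness, up to a threshold. Let $\rho(\varepsilon)$ be the logarithm of the matrix size needed to witness exactness on the generators with error $\varepsilon$. For $0<\alpha<1$, an embedding with $d_n=O(n^{-\alpha})$ exists if and only if $\rho(\varepsilon)=O(\varepsilon^{-1/\alpha})$ (Theorem~\ref{thm:rates}). In this range embeddability therefore passes to tensor products, as it does for $C^*$-algebras. The threshold is $1/n$. There is an embedding of $\OO_2\otimes\OO_2$ in $\OO_2$ with $d_n=O(1/n)$, and for every embedding and every $n$ some generator has $d_n>1/(2250n)$ (Theorem~\ref{thm:sharp}). The theorem of \cite{BS2} is a special case of this lower bound.

We then consider the elements for which $d_n$ decays like some power of $n$. They form a $*$-algebra between a Leavitt path algebra and its $C^*$-algebra. For finite strongly connected graphs other than cycles, we classify these algebras by pointed $K_0$ and prove an absorption theorem (Theorem~\ref{thm:holder}). In particular $L_{2,\C}$, its tensor square and its Cuntz splice have isomorphic completions of this kind. We do not settle the algebraic Kirchberg--Phillips question itself (see \cite{Ruiz}), and all our results concern $*$-homomorphisms over $\C$.

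The main new tool is an explicit isometry, given in \eqref{eq:T}, whose defect projection is a finite matrix over $L_{2,\C}$ and almost commutes with a given exact algebra. It replaces the quasidiagonality, extension and ultrapower arguments in the usual proof of the embedding theorem \cite{KP,RordamBook}. The lower bound rests on the fact that a long product of elements of small degree has a coefficient matrix of small trace norm. Several other ingredients are standard: Arveson's quasicentral cut-offs \cite{Arveson}, Cuntz's calculus of infinite projections \cite{CuntzK}, Fock space approximations of Cuntz algebras as in \cite{WZ}, the passage from homotopy to stable approximate equivalence \cite{Dadarlat}, and Elliott's intertwining argument \cite{RordamBook}. The function $\rho$ is a variant of the completely positive rank of Voiculescu and Brown \cite{Voiculescu,Brown}.

\section{Preliminaries on $L_{2,\C}$ and exactness}

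This section sets up the two quantities that we compare.

\begin{assumption*}
In Sections 2--4, $A$ is a unital $C^*$-algebra generated by a finite set $X=X^*$ of contractions. Representations are unital, and tensor products of $C^*$-algebras are minimal.
\end{assumption*}

\subsection{The algebra $L_{2,\C}$ and its filtration}

The Leavitt algebra $L_{2,\C}$ is the universal complex $*$-algebra generated by $a,b$ subject to $a^*a=b^*b=aa^*+bb^*=1$. Its $C^*$-completion is the simple algebra $\OO_2$ \cite{Cuntz}. Let $\HH$ have as an orthonormal basis the infinite words in $a,b$ that contain finitely many $b$'s. Prefixing letters gives an inclusion $\OO_2\subset B(\HH)$. Put $\zeta=baaa\cdots$. The vectors $\mu\zeta$, for finite words $\mu$, are orthonormal. We define
\[
\PP_n=\spn\{\mu\nu^*:|\mu|,|\nu|\le n\},\qquad d_n(x)=\min_{y\in\PP_n}\|x-y\|.
\]
Then $\PP_n^*=\PP_n$ and $\PP_m\PP_n\subset\PP_{m+n}$, so
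\begin{equation}\label{eq:leibniz}
d_{2n}(xy)\le d_n(x)\|y\|+2\|x\|d_n(y).
\end{equation}
An embedding $\phi\colon A\to\OO_2$ \emph{has rate} $n^{-\alpha}$ if $d_n(\phi(x))=O(n^{-\alpha})$ for $x\in X$. By \eqref{eq:leibniz}, the same estimate then holds on the $*$-algebra generated by $X$.

\subsection{The exactness profile}

\begin{definition}\label{def:profile}
Represent $A$ faithfully on $H$. For $\varepsilon>0$, let $\rho(\varepsilon)$ be the least integer $r\ge0$ for which there are a representation $\pi$ of $A$, a subspace $E$ of its Hilbert space with $\dim E\le2^r$, a Hilbert space $K$, and an isometry $W\colon H\to E\otimes K$ with
\[
\|(\pi(x)\otimes1)W-Wx\|\le\varepsilon\qquad(x\in X).
\]
If there is no such $r$, put $\rho(\varepsilon)=\infty$. We call $\rho$ the \emph{exactness profile} of $(A,X)$.
\end{definition}

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item If $(\pi,E)$ admits an isometry as above for one faithful representation of $A$, then it does so for every representation. For a separable representation one can take $K=\ell^2$.
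\item The algebra $A$ is exact if and only if $\rho$ is everywhere finite.
\item The profile of $A\otimes A'$, with generators $(X\otimes1)\cup(1\otimes X')$, is at most the sum of the two profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(x)=P_E\pi(x)|_E$ and $\psi(y)=W^*(y\otimes1)W$ for $y\in B(E)$, and let $\theta=\psi\varphi$. Then
\begin{equation}\label{eq:defect}
\|(\pi(x)\otimes1)W-Wx\|^2=\|\theta(x^*x)-\theta(x)^*x-x^*\theta(x)+x^*x\|.
\end{equation}
By Stinespring's theorem, all unital completely positive maps $A\to B(E)$ and $B(E)\to B(H)$ arise in this way, with $K$ separable if $H$ is.

By Arveson's extension theorem, a representation of $A$ on $H'$ extends to a unital completely positive map $B(H)\to B(H')$. This extension is a contractive $A$-bimodule map. Composing $\psi$ with it does not increase the right side of \eqref{eq:defect}, which proves (1).

A unital $C^*$-algebra is exact if and only if its inclusion in $B(H)$ is a point-norm limit of maps of the form $\psi\varphi$ \cite[Proposition~2.2.7 and Theorem~3.9.1]{BO}. So exactness makes $\rho$ finite by \eqref{eq:defect}. Conversely, isometries that asymptotically intertwine $X$ do so for all of $A$, and then the maps $\theta$ converge to the inclusion. This proves (2). For (3), take the tensor product of the two isometries.
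\end{proof}

\section{Embedding exact $C^*$-algebras}

Let $\vol(R)$ be the dimension of the span of all products of at most $R$ elements of $X$, the empty product included. Thus $\vol(R)\le(|X|+1)^R$. The following is our quantitative form of Kirchberg's theorem.

\begin{theorem}\label{thm:embed}
There is an absolute constant $C$ with the following property. Suppose that $A$ is exact, and put
\[
m_k=\rho(2^{-k})+\lceil\log_2\vol(2^k)\rceil+1\qquad(k\ge0).
\]
Then there is a unital embedding $\phi\colon A\to\OO_2$ such that, for $x\in X$ and $k\ge0$,
\[
d_n(\phi(x))\le C2^{-k}\quad\text{whenever}\quad n\ge C(m_0+\dots+m_k).
\]
\end{theorem}

The proof uses three lemmas. Suppose that $A\subset B(H)$.

\begin{notation}
We regard $B(H)$ and $\OO_2$ as commuting subalgebras of $B(H\otimes\HH)$. An operator has \emph{degree at most} $n$ if it lies in the algebraic tensor product $B(H)\odot\PP_n$. For any operator $y$ on $H\otimes\HH$, put $\partial(y)=\max_{x\in X}\|xy-yx\|$. Then $\partial(y^*)=\partial(y)$, and $\partial(yz)\le\partial(y)+\partial(z)$ for contractions $y,z$.
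\end{notation}

\begin{lemma}\label{lem:S}
Let $E,G\subset H$ satisfy $\dim E\cdot\dim G<2^N$. Let $W\colon H\to E\otimes\ell^2$ be an isometry with $\|(x\otimes1)W-Wx\|\le\varepsilon$ for $x\in X$. Then there is an isometry $S$ on $H\otimes\HH$ such that $P_ES=S$, $\partial(S)\le\varepsilon$, and $SP_G$ has degree at most $N$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(e_i)_{i\ge1}$ of $\ell^2$ with $WG\subset E\otimes\spn\{e_i:i<2^N\}$. Let $\mu_i$, for $i<2^N$, list the words of length $N$ other than $b^N$. Let the remaining $\mu_i$ list the words $b^ja$ with $j\ge N$. Then $J(e_i\otimes\eta)=\mu_i\eta$ defines an isometry $J\colon\ell^2\otimes\HH\to\HH$, and $S=(1\otimes J)(W\otimes1)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:T}
Let $E\subset H$ be finite-dimensional and let $R\ge1$. Let $F$ be spanned by the images of $E$ under products of at most $R$ elements of $X$. Let $S$ be an isometry such that $P_ES=S$ and $SP_F$ has degree at most $N$. Then there is an isometry $T$ of degree at most $N+1$ with
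\[
T-1=P_F(T-1)P_F,\qquad T^*bS=0,\qquad\partial(T)\le\partial(S)+2\pi/R.
\]
\end{lemma}

\begin{proof}
Let $E_{(j)}$ be defined like $F$, with $j$ in place of $R$. Let $Q_0,\dots,Q_R$ be the projections onto
\[
E,\quad E_{(1)}\ominus E,\quad\dots,\quad E_{(R-1)}\ominus E_{(R-2)},\quad H\ominus E_{(R-1)}.
\]
Since $X=X^*$, we have $Q_ixQ_j=0$ for $x\in X$ and $|i-j|>1$. Put
\[
f=\sum_j\cos\Big(\frac{\pi j}{2R}\Big)Q_j,\qquad g=\sum_j\sin\Big(\frac{\pi j}{2R}\Big)Q_j.
\]
The commutator of $x\in X$ with $f$ or $g$ has at most two nonzero block diagonals, each of norm at most $\pi/(2R)$. Hence $\partial(f),\partial(g)\le\pi/R$. Define
\begin{equation}\label{eq:T}
T=aSf+g.
\end{equation}
We have $gS=gP_ES=0$, and $g$ commutes with $a$ and $b$. Therefore $T^*T=f^2+g^2=1$ and $T^*bS=fS^*a^*bS+bgS=0$. The operators $f$ and $1-g$ are supported on $F$, and $E\subset F$. This gives the remaining assertions.
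\end{proof}

\begin{lemma}\label{lem:v}
Let $T,Z,T',Z'$ be isometries with $T^*Z=0=T'^*Z'$. Put $p=1-TT^*$ and $p'=1-T'T'^*$. Then
\begin{equation}\label{eq:v}
v=Z'p\,\big(p+Z(T'-1)Z^*\big)^*+\big(p'+Z'(T-1)Z'^*\big)\,p'Z^*
\end{equation}
satisfies $v^*v=p$ and $vv^*=p'$.
\end{lemma}

\begin{proof}
The operator $U=1+Z(T'-1)Z^*$ is an isometry with $UU^*=1-Zp'Z^*$. It commutes with $p$, because $pZ=Z$. So $y_1=Up$ and $y_2=Zp'$ satisfy
\[
y_1^*y_1=p,\qquad y_2^*y_2=p',\qquad y_1y_1^*+y_2y_2^*=p.
\]
By symmetry, $z_1=Z'p$ and $z_2=p'+Z'(T-1)Z'^*$ satisfy
\[
z_1^*z_1=p,\qquad z_2^*z_2=p',\qquad z_1z_1^*+z_2z_2^*=p'.
\]
Each pair has orthogonal ranges, and $v=z_1y_1^*+z_2y_2^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Here $C$ denotes absolute constants that may change from line to line. For $k\ge1$, choose $(\pi_k,E_k)$ attaining $\rho(2^{-k})$. We may assume that $E_k$ is cyclic, so that $\pi_k$ is separable. Let $H$ carry the direct sum of the $\pi_k$ and a faithful separable representation. By Lemma~\ref{lem:profile}(1) there are isometries $W_k\colon H\to E_k\otimes\ell^2$ that intertwine $X$ up to $2^{-k}$. Let $F_k$ be the space $F$ of Lemma~\ref{lem:T} for $E=E_k$ and $R=2^k$. For $k=0$, fix a unit vector $\xi\in H$, put $E_0=F_0=\C\xi$, and let $W_0\colon H\to E_0\otimes\ell^2$ be any isometry. Put $F_{-1}=0$.

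The sequence $m_k$ is nondecreasing, and $\dim E_k\le\dim F_k\le2^{m_k-1}$. So Lemma~\ref{lem:S} applies to $W_k$ with
\[
G=F_{k-1}+F_k+F_{k+1},\qquad N=2m_{k+1},
\]
and gives an isometry $S_k$. Put $Z_k=bS_k$. For $k\ge1$ take $T_k$ from Lemma~\ref{lem:T}, and put $T_0=1-P_{E_0}+P_{E_0}a$. For every $k\ge0$ we then have
\[
T_k^*Z_k=0,\qquad\partial(T_k),\partial(Z_k)\le C2^{-k}.
\]
Both $T_k-1$ and $p_k=1-T_kT_k^*$ are supported on $F_k\otimes\HH$.

Let $v_k$ be the partial isometry \eqref{eq:v} from $p_k$ to $p_{k+1}$. It is a fixed polynomial in $T_k,Z_k,T_{k+1},Z_{k+1}$ and their adjoints, so $\partial(v_k)\le C2^{-k}$. In \eqref{eq:v} we may replace $Z_k$ by $Z_kP_{F_{k+1}}$ and $Z_{k+1}$ by $Z_{k+1}P_{F_k}$. Hence $v_k$ has degree at most $Cm_{k+2}$.

Define $V_0\colon\HH\to H\otimes\HH$ by $V_0\eta=\xi\otimes b\eta$, and put $V_{k+1}=v_kV_k$. Each $V_k$ is an isometry with range projection $p_k$. The unital completely positive map
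\[
\phi_k(y)=V_k^*yV_k\qquad(y\in A)
\]
takes values in $\PP_n$ for some $n\le C(m_0+\dots+m_{k+1})$. Moreover
\begin{align*}
\phi_{k+1}(y)-\phi_k(y)&=V_k^*v_k^*(yv_k-v_ky)V_k,\\
\phi_k(yz)-\phi_k(y)\phi_k(z)&=V_k^*y(1-p_k)zp_kV_k.
\end{align*}
For $y,z$ in the $*$-algebra generated by $X$, both right sides are $O(2^{-k})$. So $\phi_k$ converges pointwise to a unital $*$-homomorphism $\phi\colon A\to\OO_2$, and $\|\phi(x)-\phi_k(x)\|\le C2^{-k}$ for $x\in X$. Shifting $k$ by one gives the stated estimate. Finally $p_kZ_k=Z_k$ and $\partial(Z_k)\to0$, so
\[
\|\phi_k(y)\|=\|p_kyp_k\|\ge\|Z_k^*yZ_k\|\longrightarrow\|y\|.
\]
Hence $\phi$ is injective.
\end{proof}

\begin{remark}
For an arbitrary separable unital exact $C^*$-algebra, use a finite self-adjoint set $X_k$ at stage $k$, where the $X_k$ increase to a dense subset of the unit ball. The same proof then gives Kirchberg's Embedding Theorem in full.
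\end{remark}

\begin{example}
Let $G$ be a group with a finite symmetric generating set $X$, and let $A=C^*_r(G)$, with canonical unitaries $u_g$. For a finite set $\Omega\subset G$, the isometry $W\eta=|\Omega|^{-1/2}\sum_{g\in\Omega}\delta_g\otimes u_g^*\eta$ intertwines $x\in X$ up to $(|x\Omega\triangle\Omega|/|\Omega|)^{1/2}$. If $G$ has polynomial growth, then suitable balls give $m_k=O(k)$. So $C^*_r(G)$ embeds in $\OO_2$ with $d_n=O(e^{-c\sqrt n})$ on the generators, for some $c>0$.
\end{example}

\section{Slow rates are determined by exactness}

For rates slower than $1/n$, Theorem~\ref{thm:embed} has a converse. Together they resemble the theorems of Jackson and Bernstein on trigonometric approximation.

\begin{theorem}\label{thm:rates}
For $0<\alpha<1$ the following are equivalent.
\begin{enumerate}
\item There is a unital embedding $A\to\OO_2$ with rate $n^{-\alpha}$.
\item The exactness profile satisfies $\rho(\varepsilon)=O(\varepsilon^{-1/\alpha})$ as $\varepsilon\to0$.
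\end{enumerate}
The implication $(2)\Rightarrow(1)$ also holds for $\alpha=1$.
\end{theorem}

We need a single isometry that almost intertwines every element of small degree.

\begin{lemma}\label{lem:W}
For $N\ge1$ there are a subspace $E\subset\HH$ with $\dim E\le2^{3N}$ and an isometry $W\colon\HH\to E\otimes\HH$ such that
\[
\|(y\otimes1)W-Wy\|\le\frac{3n}{N}\|y\|\qquad(y\in\PP_n,\ n\le N).
\]
\end{lemma}

\begin{proof}
Let $h\in\ell^2(\Z)$ be the positive unit vector proportional to $\max(0,N-|j-2N|)$. Since $\sum_{|i|<N}(N-|i|)^2\ge2N^3/3$, we have
\begin{equation}\label{eq:tent}
\sum_j|h(j+1)-h(j)|^2\le3/N^2.
\end{equation}
The maps $W_j\eta=\sum_{|\mu|=j}\mu\zeta\otimes\mu^*\eta$ are isometries with orthogonal ranges. Put $W=\sum_jh(j)W_j$ and $E=\spn\{\mu\zeta:|\mu|<3N\}$.

Let $\gamma$ be the gauge action, so that $\gamma_t(\mu\nu^*)=e^{i(|\mu|-|\nu|)t}\mu\nu^*$, and write $\gamma_t(y)=\sum_{|l|\le n}e^{ilt}y_l$. For $j\ge n$ we have $(y_l\otimes1)W_j=W_{j+l}y_l$, as one checks on $\mu\nu^*$. Therefore
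\[
(y\otimes1)W-Wy=\sum_jW_j\sum_l\big(h(j-l)-h(j)\big)y_l.
\]
Put $\hat h(t)=\sum_jh(j)e^{ijt}$. Plancherel's theorem gives
\[
\|((y\otimes1)W-Wy)\eta\|^2=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat h(t)|^2\,\|(\gamma_t(y)-y)\eta\|^2\,dt.
\]
By Bernstein's inequality, $\|\gamma_t(y)-y\|\le n|t|\|y\|\le\frac\pi2n|e^{it}-1|\|y\|$ for $|t|\le\pi$. Now use \eqref{eq:tent} and $\pi\sqrt3/2<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Suppose that (2) holds with $\alpha\le1$. Since $\log_2\vol(2^k)=O(2^k)$, we have $m_0+\dots+m_k=O(2^{k/\alpha})$. So Theorem~\ref{thm:embed} gives (1).

Suppose that (1) holds with $\alpha<1$, and identify $A$ with its image in $B(\HH)$. For $x\in X$ choose $x_j\in\PP_{2^j}$ with $\|x-x_j\|=O(2^{-\alpha j})$. For $N=2^k$, Lemma~\ref{lem:W} gives
\[
\|(x\otimes1)W-Wx\|\le2\|x-x_k\|+\frac3{2^k}\Big(\|x_0\|+\sum_{j=1}^k2^j\|x_j-x_{j-1}\|\Big)=O(2^{-\alpha k}).
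\]
Hence $\rho(C2^{-\alpha k})\le3\cdot2^k$ for some constant $C$, which is (2).
\end{proof}

\begin{corollary}\label{cor:tensor}
For $0<\alpha<1$, the existence of a unital embedding with rate $n^{-\alpha}$ passes to tensor products. Every finite tensor power of $\OO_2$, with its standard generators, embeds unitally in $\OO_2$ with rate $1/n$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:rates} with Lemma~\ref{lem:profile}(3). For the second statement, Lemma~\ref{lem:W} shows that $\OO_2$ has profile $O(1/\varepsilon)$.
\end{proof}

\section{$\OO_2\otimes\OO_2$ embeds no closer than $1/n$}

The rate in Corollary~\ref{cor:tensor} is optimal.

\begin{theorem}\label{thm:sharp}
For a $*$-homomorphism $\phi\colon\OO_2\otimes\OO_2\to\OO_2$, let $d_n(\phi)$ be the largest value of $d_n$ on the images of $a\otimes1$, $b\otimes1$, $1\otimes a$ and $1\otimes b$. There is a unital embedding with $d_n(\phi)=O(1/n)$, and every nonzero $\phi$ satisfies
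\[
d_n(\phi)>\frac1{2250\,n}\qquad(n\ge1).
\]
\end{theorem}

The obstruction in \cite{BS2} is a pair of algebraically independent commuting unitaries. It cannot give such a bound, since binary expansions embed $C(\mathbb T^2)$ in the diagonal of $\OO_2$ with $d_n=O(2^{-n/2})$. We use Pauli matrices instead.

\begin{notation}
Let $\FF$ be the Hilbert space with the finite words as an orthonormal basis. Let $\FF_D$ be the span of the words of length at most $D$, which we also regard as a subspace of $L_{2,\C}$. Write $e_{\mu\nu}$ for the matrix units on $\FF$. Define a linear map $\Lambda$ on their span by $\Lambda(e_{\mu\nu})=\mu\nu^*$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.
\end{notation}

The point of the first lemma is that the dimension factor depends on $n$, and not on the degree $mn$ of the product.

\begin{lemma}\label{lem:trace}
Let $y_1,\dots,y_m\in\PP_n$ have norm at most $c$. Then $y_1\cdots y_m=\Lambda(Q)$ for some $Q\in B(\FF_{mn})$ with $\|Q\|_1\le m2^{n+2}c^m$.
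\end{lemma}

\begin{proof}
Let $\ell_\mu$ and $r_\mu$ be the isometries of $\FF$ that attach $\mu$ on the left and on the right. Put $\CC_n=\spn\{\ell_\mu\ell_\nu^*:|\mu|,|\nu|\le n\}$, so that $\CC_i\CC_j\subset\CC_{i+j}$. The map $\Phi(Y)=r_aYr_a^*+r_bYr_b^*$ is a $*$-endomorphism of $B(\FF)$, and $\Delta=\mathrm{id}-\Phi$ satisfies
\[
\Delta(\ell_\mu\ell_\nu^*)=e_{\mu\nu},\qquad\Delta(YY')=\Delta(Y)Y'+\Phi(Y)\Delta(Y').
\]
The map $q=\Lambda\Delta$ sends $\ell_\mu\ell_\nu^*$ to $\mu\nu^*$. It is therefore multiplicative on $\bigcup_n\CC_n$.

Embed $\FF$ in $\HH$ by $\kappa\mapsto\kappa\zeta$, and let $\Psi(y)$ be the compression of $y\in\OO_2$ to $\FF$. Suppose that $|\mu|,|\nu|\le n$. The operators $\Psi(\mu\nu^*)$ and $\ell_\mu\ell_\nu^*$ agree on words $\kappa$ with $|\kappa|\ge|\nu|$. If $|\kappa|<|\nu|$, then $\mu\nu^*\kappa\zeta$ is zero or $\mu aaa\cdots$, and the latter can equal $\lambda\zeta$ only when $|\lambda|<|\mu|$. So the difference of the two operators is a sum of matrix units
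\[
e_{\lambda\kappa}=\ell_\lambda\ell_\kappa^*-\ell_{\lambda a}\ell_{\kappa a}^*-\ell_{\lambda b}\ell_{\kappa b}^*\qquad(|\lambda|,|\kappa|<n).
\]
These lie in $\CC_n\cap\ker q$. Hence $\Psi(y)\in\CC_n$ and $q\Psi(y)=y$ for $y\in\PP_n$.

Put $Q=\Delta(\Psi(y_1)\cdots\Psi(y_m))$. Then $Q\in B(\FF_{mn})$ and $\Lambda(Q)=y_1\cdots y_m$. Each $\Delta\Psi(y_i)$ has norm at most $2c$ and rank at most $\dim\FF_n<2^{n+1}$. The product rule for $\Delta$ now gives the estimate.
\end{proof}

Let $\Sigma$ consist of the four matrices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The $4^R$ tensors $\sigma_1\otimes\dots\otimes\sigma_R$ with $\sigma_i\in\Sigma$ form a group up to signs. They are an orthonormal basis of $M_{2^R}(\C)$ for the normalised trace.

\begin{lemma}\label{lem:pauli}
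Let $G$ be the image of these tensors under a nonzero $*$-homomorphism $M_{2^R}(\C)\to\OO_2$, and let $D\ge0$. There is $u\in G$ such that every $Q\in B(\FF_D)$ with $\|u-\Lambda(Q)\|\le1/2$ satisfies
\[
\|Q\|_1\ge\frac{2^{R/3}}{6(D+1)}.
\]
\end{lemma}

\begin{proof}
Choose a state $\omega_0$ on $\OO_2$ that takes the value $1$ on the image of the identity matrix. Put $\omega(y)=4^{-R}\sum_{u\in G}\omega_0(u^*yu)$. Then $\omega$ is a state with $\omega(u^*yu)=\omega(y)$ for $u\in G$. It restricts to the normalised trace on the matrix algebra, so $G$ is orthonormal for the form $\omega(z^*y)$. Define operators $\Theta$ and $T_u$ on $\FF_D$ by
\[
\langle\Theta\xi,\eta\rangle=\omega(\xi\eta^*),\qquad\langle T_u\xi,\eta\rangle=\omega(u^*\xi\eta^*).
\]
Then $\Theta\ge0$ and $\tr\Theta=\sum_{|\mu|\le D}\omega(\mu\mu^*)=D+1$. The Cauchy--Schwarz inequality and the invariance of $\omega$ give
\[
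|\langle T_u\xi,\eta\rangle|^2\le\omega(u^*\xi\xi^*u)\,\omega(\eta\eta^*)=\langle\Theta\xi,\xi\rangle\langle\Theta\eta,\eta\rangle.
\]
Let $P$ be the spectral projection of $\Theta$ for the eigenvalues greater than $(D+1)2^{-2R/3}$. Its rank is at most $2^{2R/3}$, and the last inequality shows that
\[
\|T_u\|\le\|PT_uP\|+2(D+1)2^{-R/3}.
\]

A unit vector of $\FF_D$ has norm at most $\sqrt{D+1}$ in $\OO_2$, because the two norms agree on each homogeneous part. So Bessel's inequality gives $\sum_{u\in G}|\langle T_u\xi,\eta\rangle|^2\le(D+1)^2$ for unit vectors $\xi,\eta$. Summing over an orthonormal basis of the range of $P$, we get
\[
\sum_{u\in G}\|PT_uP\|_2^2\le2^{4R/3}(D+1)^2.
\]
Since $|G|=4^R$, some $u\in G$ has $\|T_u\|\le3(D+1)2^{-R/3}$. If $\|u-\Lambda(Q)\|\le1/2$, then
\[
\tfrac12\le|\omega(u^*\Lambda(Q))|=|\tr(T_uQ)|\le\|T_u\|\,\|Q\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
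The upper bound is Corollary~\ref{cor:tensor}. Suppose that $\phi\ne0$ and $d_n(\phi)\le\varepsilon=1/(2250n)$. Put $R=90n$ and $D=4Rn$. For $e\in\{a,b\}$, let $s_e=\phi(e\otimes1)$ and $t_e=\phi(1\otimes e)$. For $\sigma\in\Sigma$, define the contraction
\[
w(\sigma)=\sum_{e,f\in\{a,b\}}\sigma_{ef}\,t_es_f^*.
\]
Since the $t_e$ commute with the $s_f$ and $s_f^*$, we have
\[
(w(1)^*)^Rw(\sigma_R)\cdots w(\sigma_1)=\sum\Big(\prod_{i=1}^R(\sigma_i)_{e_if_i}\Big)s_{e_1}\cdots s_{e_R}(s_{f_1}\cdots s_{f_R})^*,
\]
where the sum is over all $e_i,f_i\in\{a,b\}$. These elements form a set $G$ as in Lemma~\ref{lem:pauli}.

Each $w(\sigma)$ is a signed sum of two products, so it lies within $2(2\varepsilon+\varepsilon^2)\le5\varepsilon$ of $\PP_{2n}$. Also $(1+5\varepsilon)^{2R}\le e^{2/5}<3/2$. Thus every $u\in G$ lies within $1/2$ of a product of $2R$ elements of $\PP_{2n}$, each of norm at most $1+5\varepsilon$. By Lemma~\ref{lem:trace}, this product is $\Lambda(Q)$ for some $Q\in B(\FF_D)$ with $\|Q\|_1\le12R\,4^n$. Lemma~\ref{lem:pauli} gives $2^{R/3}\le72R(D+1)4^n$, that is,
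\[
2^{28n}\le6480\,n\,(360n^2+1)<2^{22}n^3.
\]
This is false for every $n\ge1$.
\end{proof}

\begin{remark}
A $*$-homomorphism $L_{2,\C}\otimes L_{2,\C}\to L_{2,\C}$ extends to the $C^*$-algebras and has $d_n(\phi)=0$ for large $n$. So it is zero. Extending scalars recovers \cite[Theorem~4.1]{BS2}.
\end{remark}

\section{The case of isomorphisms}

In this section all graphs are finite and strongly connected, have at least one edge, and are not a single cycle. Our conventions for $C^*(\Gamma)$ are $e^*f=\delta_{e,f}\,r(e)$ and $v=\sum_{s(e)=v}ee^*$. The letters $A,B,D$ now denote finite tensor products of such graph algebras. The set $X_B$ consists of the vertices, edges and adjoints of edges of the factors of $B$. For one factor, $\PP_n$ is the span of the elements $\mu\nu^*$ for paths of length at most $n$. For several factors it is the tensor product of these spaces. We define $d_n$ as before.

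An element $y\in B$ is \emph{H\"older} if $d_n(y)=O(n^{-\alpha})$ for some $\alpha>0$. By \eqref{eq:leibniz} these elements form a $*$-algebra $B_{\mathrm H}$. A $*$-homomorphism $B\to D$ is \emph{H\"older} if it maps $X_B$ into $D_{\mathrm H}$.

\begin{theorem}\label{thm:holder}
Let $\Gamma$ and $\Gamma'$ be graphs as above.
\begin{enumerate}
\item The $*$-algebras $(\OO_2\otimes C^*(\Gamma))_{\mathrm H}$ and $(\OO_2)_{\mathrm H}$ are isomorphic.
\item The $*$-algebras $C^*(\Gamma)_{\mathrm H}$ and $C^*(\Gamma')_{\mathrm H}$ are isomorphic if and only if $(K_0(C^*(\Gamma)),[1])\cong(K_0(C^*(\Gamma')),[1])$.
\end{enumerate}
In particular $(\OO_2\otimes\OO_2)_{\mathrm H}\cong(\OO_2)_{\mathrm H}\cong(\OO_{2-})_{\mathrm H}$.
\end{theorem}

We prove a uniqueness result and an intertwining result, each with polynomial bounds. Both depend on the following estimate.

\begin{lemma}\label{lem:subst}
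There is an integer $C$, depending only on $B$, such that for $*$-homomorphisms $\pi,\pi'\colon B\to D$, integers $m,n\ge2$, and contractions $y\in\PP_n$,
\begin{align*}
\|\pi(y)-\pi'(y)\|&\le n^C\max_{x\in X_B}\|\pi(x)-\pi'(x)\|,\\
d_{Cmn}(\pi(y))&\le n^C\max_{x\in X_B}d_m(\pi(x)).
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $B$ has one factor. Let $\mathbf s$ be the row of all edges, which has norm one. Let $\mathbf s_i$ be the row of all products of $i$ edges. It is a product of $i$ amplifications of $\mathbf s$. The element $y$ has at most $2n+1$ homogeneous components for the gauge action, each a contraction. After lengthening paths, a component has the form $z=\mathbf s_iM\mathbf s_j^*$ with $1\le i,j\le n+1$. Here $M$ is a scalar matrix supported on pairs of paths with the same range, and $\|M\|=\|\mathbf s_i^*z\mathbf s_j\|\le1$.

Replacing the entries of $\pi(\mathbf s)$ by elements within $\delta$ of them therefore changes $\pi(z)$ by at most $(1+|X_B|\delta)^{2n+2}-1$. This gives both estimates when $n\delta\le1$. Otherwise they are trivial for large $C$. For several factors, use all the gauge actions and the product of the rows.
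\end{proof}

Call a bounded sequence $(y_N)_{N\ge2}$ in $D$ \emph{tame} if there is an integer $C$ with $d_{(Nm)^C}(y_N)\le1/m$ for all $N,m\ge2$. Tame sequences form a $*$-algebra, and a constant sequence is tame exactly when its value is H\"older. By Lemma~\ref{lem:subst}, H\"older homomorphisms preserve tame sequences, and in particular H\"older elements. Two unital H\"older homomorphisms $\pi,\pi'\colon B\to D$ are \emph{tamely equivalent} if there is a tame sequence of unitaries $u_N$ with $\|u_N\pi(x)-\pi'(x)u_N\|=O(1/N)$ for $x\in X_B$.

\begin{proposition}\label{prop:unique}
Unital H\"older homomorphisms $\pi,\pi'\colon B\to D$ are tamely equivalent in each of the following cases.
\begin{enumerate}
\item They are the ends of a path $(\pi_t)_{t\in[0,1]}$ of unital $*$-homomorphisms such that, for $x\in X_B$, the map $t\mapsto\pi_t(x)$ is Lipschitz and $\sup_td_n(\pi_t(x))=O(n^{-\alpha})$ for some $\alpha>0$.
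\item One of the factors of $B$ is $\OO_2$, with its standard generators.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_N\colon B\to D$ be $*$-homomorphisms, not necessarily unital, such that $(\sigma_N(x))$ is tame for $x\in X_B$. Let $\DD$ be the $*$-algebra of sequences in $M_3(D)$ that have tame entries and commute up to $O(1/N)$ with $\diag(\pi(x),\pi'(x),\sigma_N(x))$ for $x\in X_B$. It contains the projections
\[
p=\diag(1,0,0),\qquad p'=\diag(0,1,0),\qquad q=\diag(0,0,\sigma_N(1)).
\]
We write $\sim$ and $\precsim$ for Murray--von Neumann equivalence and subequivalence in matrices over $\DD$. We must prove $p\sim p'$. We first claim that
\begin{equation}\label{eq:dominate}
p\oplus p'\oplus q\precsim p,\qquad p\oplus p'\oplus q\precsim p'.
\end{equation}

Suppose that $B=C^*(\Gamma)$. Choose a cycle $c$ and an edge $e$ not on $c$ that ends on $c$, and base $c$ at $r(e)$. For each vertex $v$, choose a path $\nu_v$ that starts at $v$ and has last edge $e$. For vertices $v,w$ and $i=1,2,3$, choose paths $\lambda_{v,i,w}$ from $r(e)$ to $w$, none of which extends another. The sums $y_{v,i}=\sum_w\lambda_{v,i,w}$ are isometries with orthogonal ranges. Put
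\[
K=3N+\max_v|\nu_v|,\qquad z_i=\sum_v\nu_vc^Ky_{v,i}.
\]
For paths $\mu$ with $|\mu|\le3N$ and $i=1,2,3$, the elements $\mu z_i$ are isometries with orthogonal ranges. Indeed, if $\kappa\ne\kappa'$ have length at most $K$ and last edge $e$, then neither of $\kappa c^K$ and $\kappa'c^K$ extends the other. The remaining cases are separated by the $y_{v,i}$.

Let $(\tau_1,\tau_2,\tau_3)=(\pi,\pi',\sigma_N)$, let $h$ be as in \eqref{eq:tent}, and put
\[
V_{i,j}=\sum_{|\mu|=j}\pi(\mu z_i)\tau_i(\mu^*),\qquad V_i=\sum_jh(j)V_{i,j}.
\]
For $j\le3N$ the $V_{i,j}$ have orthogonal ranges, and $V_{i,j}^*V_{i,j}=\tau_i(1)$. They intertwine vertices. For an edge $f$ and $j\ge1$ they satisfy
\[
\pi(f)V_{i,j}=V_{i,j+1}\tau_i(f),\qquad\pi(f^*)V_{i,j+1}=V_{i,j}\tau_i(f^*).
\]
So $\|\pi(x)V_i-V_i\tau_i(x)\|\le2/N$ for $x\in X_B$, by \eqref{eq:tent}. Also $V_{i,j}=\pi(\mathbf s_j)\diag(\pi(z_i))\tau_i(\mathbf s_j)^*$, where $z_i$ has bounded norm and degree $O(N)$. The substitution argument of Lemma~\ref{lem:subst} therefore shows that $V_i$ is tame. The matrix with first row $(V_1,V_2,V_3)$ and other rows zero gives the first half of \eqref{eq:dominate}. The second half follows by symmetry. If $B$ has several factors, sum over tuples of paths and multiply the weights $h$.

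For (1), choose isometries $w_1,\dots,w_{N-1}\in D$ of degree $O(N)$ with orthogonal ranges. For example, take $w_j=y^jy'$ for two fixed algebraic isometries $y,y'$ with orthogonal ranges. Put $\sigma_N(x)=\sum_jw_j\pi_{j/N}(x)w_j^*$. The matrix
\[
\begin{pmatrix}0&0&0\\0&0&w_{N-1}^*\\w_1&0&\sum_{j\le N-2}w_{j+1}w_j^*\end{pmatrix}
\]
moves each summand $\pi_{j/N}$ onto $\pi_{(j+1)/N}$. So it lies in $\DD$ and gives $p\oplus q\sim p'\oplus q$. By \eqref{eq:dominate} there are projections $r,r'$ with $p\sim p\oplus q\oplus r$ and $p'\sim p\oplus r'$. Hence
\[
p'\sim p\oplus q\oplus r\oplus r'\sim p'\oplus q\oplus r\sim p\oplus q\oplus r\sim p.
\]

For (2), take $\sigma_N=0$, and let $a,b$ generate the factor $\OO_2$. The endomorphism $\lambda(y)=aya^*+byb^*$ of $B$ fixes the other factors. It sends $a,b$ to $ua,ub$, where $u=\sum_{e,f\in\{a,b\}}fef^*e^*$. This unitary lies in $\spn\{\mu\nu^*:|\mu|=|\nu|=2\}\cong M_4(\C)$, where it is joined to $1$ by a smooth unitary path. By (1), $\pi$ is tamely equivalent to $\pi\lambda$, and so $p\sim p\oplus p$. Likewise $p'\sim p'\oplus p'$. Writing $p\sim p'\oplus r$ by \eqref{eq:dominate}, we get $p\oplus p'\sim p$. By symmetry $p\oplus p'\sim p'$.
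\end{proof}

\begin{proposition}\label{prop:intertwine}
Let $\phi\colon A\to B$ and $\psi\colon B\to A$ be unital H\"older homomorphisms such that $\psi\phi$ and $\phi\psi$ are tamely equivalent to the identity maps. Then there is an isomorphism $A\to B$ that carries $A_{\mathrm H}$ onto $B_{\mathrm H}$.
\end{proposition}

\begin{proof}
Write $[u]=\sup_{n\ge1}n\,d_n(u)$. Suppose that $u$ is unitary, $y\in\PP_n$, and $\|u-y\|\le\delta\le1/10$. Then $u'=y(y^*y)^{-1/2}$ is a unitary within $2\delta$ of $u$. The binomial series gives $d_{(2j+1)n}(u')\le2^{-j}$, so $[u']\le3n$.

Put $N_k=2^{M^k}$ for a large integer $M$. The constants $C$ below depend on neither $k$ nor $M$. We construct unitaries $u_k$ with $[u_k]\le N_k$, starting from $u_1=1$. Put $\theta_k=\Ad(u_k)\phi$ for odd $k$ and $\theta_k=\Ad(u_k)\psi$ for even $k$. We require that, on generators,
\begin{equation}\label{eq:triangle}
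\|\theta_{k+1}\theta_k(x)-x\|\le C/N_k.
\end{equation}
Suppose that $u_k$ is given and $k$ is odd; the even case is symmetric. Let $(w_N)$ implement the tame equivalence from $\psi\phi$ to the identity, and put $u=w_{N_k}\psi(u_k)^*$. Then $\Ad(u)\psi\theta_k=\Ad(w_{N_k})\psi\phi$. Lemma~\ref{lem:subst} and \eqref{eq:leibniz} give $d_{N_k^C}(u)\le1/N_k$. So the first paragraph supplies a unitary $u_{k+1}$ within $2/N_k$ of $u$, with $[u_{k+1}]\le3N_k^C$. This is at most $N_{k+1}$ if $M$ is large, and \eqref{eq:triangle} holds.

For a generator $x$ we also have $d_{N_k^C}(\theta_k(x))\le1/N_k$. Applying Lemma~\ref{lem:subst} to $\theta_{k+2}\theta_{k+1}$ and the identity, we get, for large $M$,
\[
\|\theta_{k+2}\theta_{k+1}\theta_k(x)-\theta_k(x)\|\le\frac2{N_k}+\frac{N_k^C}{N_{k+1}}\le\frac3{N_k}.
\]
With \eqref{eq:triangle} this gives $\|\theta_{k+2}(x)-\theta_k(x)\|\le C/N_k$. Hence the odd and even subsequences converge pointwise to $*$-homomorphisms $\Phi$ and $\Psi$. They are mutually inverse by \eqref{eq:triangle}. For odd $k$ we have $d_{N_k^C}(\Phi(x))=O(1/N_k)$. Since $N_{k+2}=N_k^{M^2}$, it follows that $\Phi$ is H\"older. The same holds for $\Psi$.
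\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For (1), the Leavitt path algebra $L_\Z(\Gamma)$ has a unital $*$-embedding in $L_{2,\Z}$ \cite[Theorem~4.1]{BS1}. This induces a unital H\"older homomorphism $\OO_2\otimes C^*(\Gamma)\to\OO_2\otimes\OO_2$. Let $\phi$ be its composite with the embedding of Corollary~\ref{cor:tensor}, and let $\psi(x)=x\otimes1$. Now apply Propositions~\ref{prop:unique}(2) and~\ref{prop:intertwine}.

For (2), let $D_\alpha$ be the space of $y\in D$ for which $\|y\|_\alpha=\|y\|+\sup_nn^\alpha d_n(y)$ is finite. It is complete, and \eqref{eq:leibniz} gives
\[
\|yz\|_\alpha\le C(\|y\|_\alpha\|z\|+\|y\|\|z\|_\alpha).
\]
So $D_\alpha$ is a Banach $*$-algebra under an equivalent norm. As in \cite{Brandenburg}, the inequality $\|y^{2j}\|_\alpha\le2C\|y^j\|_\alpha\|y\|^j$ shows that the spectral radius of $y$ in $D_\alpha$ is at most $\|y\|$. Since $D_\alpha$ is dense in $D$, it is closed under inversion and holomorphic functional calculus. Hence a $*$-isomorphism of H\"older algebras preserves spectra, is isometric, and extends to the $C^*$-algebras. This proves necessity.

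For sufficiency we use a correction procedure. Let $(\tilde p_v,\tilde s_e)$ be close in norm to a unital Cuntz--Krieger family in $D$. Number the vertices by distinct integers $i(v)$. Let $p_v$ be the spectral projection of $\operatorname{Re}\sum_wi(w)\tilde p_w$ for the part of the spectrum near $i(v)$, and put
\[
x_e=p_{s(e)}\tilde s_ep_{r(e)},\qquad s_e=\Big(\sum_fx_fx_f^*\Big)^{-1/2}x_e.
\]
Then $\sum_{s(e)=v}s_es_e^*=p_v$. The matrix $(s_e^*s_f)$ is a projection below $\diag(p_{r(e)})$ and close to it, so the two are equal. Thus $(p_v,s_e)$ is a unital Cuntz--Krieger family. The procedure fixes such families, and it is smooth both over $D$ and over each $D_\alpha$.

Suppose that the pointed $K_0$-groups of $A=C^*(\Gamma)$ and $B=C^*(\Gamma')$ are isomorphic. By R\o rdam's classification of simple Cuntz--Krieger algebras \cite{RordamCK}, there is an isomorphism $\Phi_0\colon A\to B$. Approximate the images of the generators by algebraic elements and correct them. This gives unital H\"older homomorphisms converging pointwise to $\Phi_0$, and likewise for $\Phi_0^{-1}$. So we can choose $\phi$ and $\psi$ among them with $\psi\phi$ and $\phi\psi$ as close as we wish to the identity maps on generators. Correcting the straight line from the generators to their images gives paths as in Proposition~\ref{prop:unique}(1). Proposition~\ref{prop:intertwine} finishes the proof.
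\end{proof}

\begin{remark}
We have not determined the best exponent for an isomorphism $\OO_2\otimes\OO_2\to\OO_2$. It is positive by the proof of Theorem~\ref{thm:holder}, and at most $1$ by Theorem~\ref{thm:sharp}. For $\OO_{2-}\to\OO_2$ we have proved no upper bound on the exponent.
\end{remark}

\end{document}
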